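\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[The Joseph--Lundgren diagram in solids of revolution]{The Joseph--Lundgren bifurcation diagram in solids of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a ball of dimension $3\le N\le 9$, the solutions of the Gelfand problem $-\Delta u=\lambda e^u$ oscillate around a singular solution, and one value of $\lambda$ has infinitely many solutions. We prove that this picture holds in generic solids of revolution when $4\le N\le 9$. The solid need not be convex, star-shaped, close to a ball, or symmetric along its axis.

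The main step is a rigidity theorem for the solution that is singular along the whole axis. It shows, with no genericity assumption, that large solutions blow up at finitely many conical points. As an application, we obtain open sets of domains, with no symmetry imposed and far from any ball, in which the problem has infinitely many solutions for some $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^N$ be a bounded domain. We study the large solutions of
\begin{equation}\label{G}
-\Delta u=\lambda e^u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\lambda\ge0$. Solutions are classical unless they are called singular. The connected component $\mathcal C$ of the solution set that contains $(0,0)$ is unbounded in $\R\times C(\overline\Omega)$ by \cite{Ra}.

\subsection{The case of the ball}
For $3\le N\le9$, Joseph and Lundgren \cite{JL} proved that $\mathcal C$ is a curve that converges to the singular solution $(2(N-2),-2\log|x|)$ and crosses the level $\lambda=2(N-2)$ infinitely often. Such a diagram is said to be of Type I. This was extended to other nonlinearities, for instance by Miyamoto \cite{Mi1}, and to radial weights by Kumagai \cite{Ku}. These proofs use the radial ODE.

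\subsection{Other domains}
Dancer \cite{D1,D2} and Dancer and Farina \cite{DF} showed that, for $3\le N\le 9$, the Morse index tends to infinity along unbounded branches. This produces infinitely many bifurcation points. It does not produce many solutions for one $\lambda$, because successive turns need not overlap. Singular solutions in perturbations of the ball were constructed by D\'avila and Dupaigne \cite{DD}; see also R\'eba\"{\i} \cite{Re}. We know of no published proof of a Type I diagram for \eqref{G} in a domain other than a ball.

Write $x=(x',y)\in\R^m\times\R$, where $m=N-1$, and set $\rho=|x'|$ and $r=|x|$. When $N\ge4$, the equation $-\Delta v=e^v$ has the two singular solutions
\[
V_*=\log\frac{2(N-2)}{r^2}\qquad\text{and}\qquad Z=\log\frac{2(N-3)}{\rho^2}.
\]
For $4\le N\le10$ it also has infinitely many axially symmetric solutions $-2\log r+w(x/r)$ with $w$ smooth and nonconstant \cite{Mi2}. Thus, even under axial symmetry, large solutions could blow up along a segment, at many points, or with a nonradial profile.

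\subsection{Main results}
We consider $C^3$ domains of the form
\begin{equation}\tag{A}
\Omega=\{y_-<y<y_+,\ \rho<R(y)\},\qquad 0<R\in C^1(y_-,y_+),
\end{equation}
where $R(y_\pm)=0$ and $\partial\Omega$ has positive curvature at the two poles $(0,y_\pm)$. The profile may have any number of bulges and necks. Our first result holds in every such domain.

\begin{theorem}\label{thm1}
Let $4\le N\le9$ and assume (A). Let $(\lambda_k,u_k)$ be solutions of \eqref{G} with $\|u_k\|_\infty\to\infty$. Then, along a subsequence, $\lambda_k\to\lambda_*>0$ and $u_k\to u_*$ in $H^1_0(\Omega)\cap C^2_{\rm loc}(\overline\Omega\setminus S)$, where $S\subset\Omega$ is finite and nonempty. For each $x_i\in S$, the function $u_*(x_i+r\,\cdot)+2\log r$ converges in $C^\infty(\Sp^{m})$ as $r\to0$.
\end{theorem}

Given $\Omega_0$ satisfying (A), let $\mathcal H$ be the set of $O(m)$-equivariant $C^3$ embeddings $h:\overline{\Omega_0}\to\R^N$ such that $h(\Omega_0)$ satisfies (A). It is open in a separable Banach space. A property is \emph{generic} if, for every $\Omega_0$, it holds in $h(\Omega_0)$ for all $h$ in a residual subset of $\mathcal H$. We set
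\[
\nu=\tfrac12(N-2),\qquad \omega=\tfrac12\sqrt{(N-2)(10-N)}.
\]

\begin{theorem}\label{thm2}
Let $4\le N\le 9$. In a generic domain satisfying (A), there are singular solutions $(\lambda_j^*,u_j^*)$, $j=1,\dots,n$, with $1\le n<\infty$, and continuous curves of solutions $\Gamma_j=\{(\lambda_j(\e),u_j(\e)):0<\e\le\e_0\}$ with the following properties.
\begin{itemize}
\item[(i)] Every solution with $\|u\|_\infty$ sufficiently large lies on some $\Gamma_j$. At least one $\Gamma_j$ is contained in $\mathcal C$.
\item[(ii)] The function $u_j^*$ has exactly one singular point $x_j$, and
\[
u_j^*=V_*(\cdot-x_j)-\log\lambda_j^*+o(1)\quad\text{as }x\to x_j.
\]
\item[(iii)] As $\e\to0$, we have $u_j(\e)\to u_j^*$ in $H^1_0(\Omega)$, $\|u_j(\e)\|_\infty=-2\log\e+O(1)$, and
\[
\lambda_j(\e)=\lambda_j^*+\e^{\nu}\bigl(c_j\cos(\omega\log\e+\theta_j)+o(1)\bigr),\qquad c_j\ne0 .
\]
\end{itemize}
In particular, the diagram is of Type I, and \eqref{G} has infinitely many solutions for each $\lambda=\lambda_j^*$.
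\end{theorem}

The main new ingredient is Proposition \ref{rigid}, which implies that $Z$ is never a tangent cone of $u_*$. The instability of $Z$ is essential in its proof. By contrast, minimal hypersurfaces can have isolated singularities with stable cylindrical tangent cones \cite{Sz}.

We do not settle the problem for arbitrary domains, since Proposition \ref{rigid} uses the axial symmetry. We do not know whether genericity is necessary. We do not treat $N=3$, where $Z$ does not exist.

\subsection{Application: domains without symmetry}
\begin{corollary}\label{cor}
Let $4\le N\le9$. There is a $C^3$-open set $\mathcal O$ of bounded domains in $\R^N$, with no symmetry imposed, whose closure contains every domain satisfying (A), and such that in each $\Omega\in\mathcal O$ problem \eqref{G} has infinitely many solutions for some $\lambda$.
\end{corollary}

\subsection{Structure of the paper}
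Section \ref{s2} contains the a priori estimates. In Section \ref{s3} we prove the rigidity of $Z$ and Theorem \ref{thm1}. In Section \ref{s4} we show that nonradial and multiple singularities are not generic. In Section \ref{s5} we prove Theorem \ref{thm2} and Corollary \ref{cor}. Three quoted results are stated in the Appendix.

\section{Basic properties of large solutions}\label{s2}
From now on $4\le N\le9$, the domain satisfies (A), and $0\in\Omega$. The \emph{axis} is $\{\rho=0\}$, and \emph{invariant} means $O(m)$-invariant. We work with $v=u+\log\lambda$, which solves $-\Delta v=e^v$ and equals $b=\log\lambda$ on $\partial\Omega$.

\subsection{Preliminaries}
\begin{lemma}\label{global}
Every solution with $\lambda>0$ is invariant, satisfies $u_\rho<0$ off the axis, and obeys
\[
\lambda+\|u\|_{H^1}+\|\lambda e^u\|_{L^1}\le C.
\]
There is a compact segment $I\subset\Omega$ of the axis such that the solutions are uniformly bounded in $C^{2,1/2}$ on compact subsets of $\overline\Omega\setminus I$.
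\end{lemma}
\begin{proof}
Symmetry and monotonicity follow by moving planes \cite{BN}. Testing with the first eigenfunction bounds $\lambda$. For small $\tau\in(0,1]$, the field $(x',\tau y)$ points outward on $\partial\Omega$. Its Pohozaev identity (compare \cite{Sc}) gives
\[
\Bigl(\frac{m+\tau}2-1\Bigr)\int_\Omega|\nabla u|^2\le(m+\tau)\lambda\int_\Omega e^u .
\]
Since $\int|\nabla u|^2=\lambda\int ue^u$ and $m\ge3$, the integral bounds follow.

Off the axis, $u$ is a function of two variables. Trudinger's inequality therefore bounds $e^u$ locally in every $L^p$, up to the boundary. Each pole is the only point of $\overline\Omega$ on its tangent plane, and the curvature there is positive. Hence the moving plane argument of \cite{dFLN} bounds $u$ near the poles by $C\|u\|_{L^1}$. Elliptic estimates finish the proof.
\end{proof}

For a ball $B_r(x)\subset\Omega$ centered on the axis, define
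\begin{gather*}
A(x,r)=\fint_{\partial B_r(x)}v+2\log r,\qquad M(x,r)=\frac{r^{2-N}}{|\Sp^m|}\int_{B_r(x)}e^v,\\
E(x,r)=\frac{r^{2-N}}{|\Sp^m|}\int_{B_r(x)}|\nabla v|^2,\qquad W=\frac E2-M+2A .
\end{gather*}
Differentiation gives
\begin{equation}\label{mono}
r\partial_rA=2-M,\qquad r\partial_rW=\fint_{\partial B_r(x)}(rv_r+2)^2 .
\end{equation}
The second identity is the exponential version of Pacard's monotonicity formula \cite{Pa}. The spherical means of $v$ decrease, so Jensen's inequality gives $M>e^A/N$. Since $A\to-\infty$ as $r\to0$, we obtain
\begin{equation}\label{Jensen}
A<\log 2N .
\end{equation}

\subsection{Estimates near the axis}
\begin{proposition}\label{est}
There are constants $C$ and $\ell_1$ such that every solution satisfies:
\begin{itemize}
\item[(i)] $\rho^2e^v+\rho|\nabla v|\le C$ in $\Omega$;
\item[(ii)] if $A(x,r)<-\ell_1$, then $v\le\fint_{\partial B_r(x)}v+C$ in $B_r(x)$.
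\end{itemize}
\end{proposition}
\begin{proof}
We first take centers in a compact segment containing $I$ in its interior, and radii below a small $r_0$. Then $W\le C$ by \eqref{mono} and Lemma \ref{global}. Put $\ell=2+|A|$.

\smallskip\noindent\textbf{Step 1.} \textit{The function $\ell$ controls the energy.}

We have $M(x,s)\ge2^{2-N}M(x,r)$ for $s\in[r,2r]$. Hence \eqref{mono}, \eqref{Jensen} and $W\le C$ give $(M+E)(x,r)\le C\ell(x,2r)$. By the trace and Poincar\'e inequalities,
\[
\ell(x,r)\le\ell(x,r/2)+C\sqrt{\ell(x,2r)}.
\]
If $C_1$ is large, the inequality $\ell(x,2r)\le2\ell(x,r)+C_1$ therefore passes from $r$ to $r/2$. It holds for $r\sim r_0$ by the $H^1$ bound, so it holds for all $r$. Thus
\begin{equation}\label{step1}
(M+E)(x,r)\le C\ell(x,r),\qquad |A(\tilde x,s)-A(x,r)|\le C\sqrt{\ell(x,r)}
\end{equation}
whenever $B_s(\tilde x)\subset B_r(x)$ and $s\ge r/2$.

\smallskip\noindent\textbf{Step 2.} \textit{If $A(x,r)\le-\ell_0$ with $\ell_0$ large, then $M(x,r/2)\le C\ell(x,r)^{-2}\le1$.}

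Write $\ell=\ell(x,r)$. Let $\tilde x\in B_{r/2}(x)$ lie on the axis, and let $\ell^{-3}r\le s\le r/2$. Iterating \eqref{step1} gives
\[
|A(\tilde x,s)-A(x,r)|\le C\sqrt\ell\log\ell,\qquad (M+E)(\tilde x,s)\le C\ell .
\]
Since $v_\rho\le0$, the value $v(x',y)$ is at most the mean of $v$ over the equatorial disc of $B_\rho((0,y))$. The trace inequality then gives $r^2e^v\le e^{-\ell/2}$ in $B_{r/2}(x)\cap\{\rho\ge\ell^{-3}r\}$. The rest of $B_{r/2}(x)$ is covered by $C\ell^3$ balls of radius $2\ell^{-3}r$ centered on the axis. They contribute at most $C\ell^{4-3(N-2)}\le C\ell^{-2}$ to $M(x,r/2)$.

\smallskip\noindent\textbf{Step 3.} \textit{Conclusion.}

Steps 1 and 2 give $M\le C$. Green's representation then yields $\fint_{B_r(x)}|\nabla v|\le C/r$. Using the equatorial disc again, now with the $W^{1,1}$ trace inequality and \eqref{Jensen}, we get $v\le-2\log\rho+C$. The interior gradient estimate and Lemma \ref{global} give (i).

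Suppose $A(x,r)\le-2\ell_0$. By \eqref{step1}, $A(x,\cdot)\le-\ell_0$ on $[r/2,r]$. Step 2 and \eqref{mono} then show inductively that $A(x,s)\le-\ell_0-\log(r/2s)$ for $s\le r/2$. By Step 2 again,
\[
v(x)-\fint_{\partial B_{r/2}(x)}v=\int_0^{r/2}M(x,s)\,\frac{ds}s\le C .
\]
By (i), $A$ changes by at most $C$ when the center moves by $r$ or the radius changes by a bounded factor. Applying the last estimate at every axis point of $B_r(x)$ and using $v_\rho\le0$, we obtain (ii). Points near the poles are covered by Lemma \ref{global}.
\end{proof}

\subsection{Limit solutions and cones}
A \emph{limit solution} is a locally uniform limit, off the axis, of functions $v_k(x_k+r_k\,\cdot)+2\log r_k$. Here the $v_k$ are solutions, $x_k$ lies on the axis, and $0<r_k\le1$. This class is closed under blow-up and under limits. A sequence in it has a convergent subsequence as soon as $A$ is bounded below on one fixed ball.

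Since $\rho^{-2}$ is locally integrable, the convergence holds in $H^1_{\rm loc}$ and the exponentials converge in $L^1_{\rm loc}$. Hence \eqref{mono} and Proposition \ref{est} hold for limit solutions. By (ii), the convergence is smooth near every point where the limit is locally bounded above. The other points are called \emph{singular}, and at such points $A(x,r)\ge-\ell_1$ for all $r$.

By \eqref{mono}, every blow-up at a singular point is a \emph{cone} $-2\log r+w(x/r)$. The set of these tangent cones is the limit set of a precompact path, so it is compact and connected in $L^2(\Sp^m)$.

We set
\[
\mu=\tfrac12(N-3)\in[\tfrac12,3],\qquad g(\vp)=e^\vp-1,\qquad F(\vp)=e^\vp-1-\vp .
\]
For a limit solution $v$, the function $\vp=v-Z$ satisfies
\begin{equation}\label{phi}
-\Delta\vp=\frac{4\mu}{\rho^2}g(\vp),\qquad \vp\le C,\qquad\rho|\nabla\vp|\le C,\qquad X:=\rho\vp_\rho\le2 .
\end{equation}

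\begin{lemma}\label{cones}
A limit solution that is a cone is either $Z$ or smooth in $\R^N\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $\theta$ be the angle from $e_N$ and let $s=\log\tan(\theta/2)$. Then
\[
\vp_{ss}+2\mu\cos\theta\,\vp_s+4\mu g(\vp)=0.
\]
The quantity $\frac12\vp_s^2+4\mu F(\vp)$ has derivative $-2\mu\cos\theta\,\vp_s^2$, so it increases as $s\to-\infty$. If it stays bounded, then $\vp_s\in L^2(-\infty,0)$. In that case $\vp_s$, $\vp_{ss}$ and $\vp$ tend to $0$, which forces $\vp\equiv0$. Otherwise $\vp\to-\infty$ by \eqref{phi}, and $e_N$ is a regular point by Proposition \ref{est}(ii). The same argument applies at $-e_N$.
\end{proof}

\section{Rigidity of the cylindrical solution}\label{s3}
Let $v$ be a limit solution in $B_2$ and let $\vp=v-Z$. Write $t=\log r$ and $\vt=\rho/r$, and let $\|\cdot\|$ be the norm of $L^2(\Sp^m)$. For $t\le0$, define
\begin{gather*}
H=\|\vp\|^2,\qquad D=\int_{\Sp^m}\vp\vp_t,\qquad a(t)^2=\int_{t-1}^tH,\\
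Q=r^{2-N}\int_{B_r}\Bigl(|\nabla\vp|^2-\frac{8\mu}{\rho^2}F\Bigr),\qquad P=r^{2-N}\int_{B_r}\frac{4\mu}{\rho^2}(2F-\vp g).
\end{gather*}
Integration by parts gives $Q=2|\Sp^m|(W(0,r)-W_Z)$, where $W_Z$ is the constant value of $W$ for $Z$. Moreover,
\begin{equation}\label{rel}
H'=2D,\qquad Q'=2\|\vp_t\|^2,\qquad D=Q+P .
\end{equation}
The \emph{order} of $\vp$ is $\liminf_{t\to-\infty}t^{-1}\log a(t)$.

\begin{proposition}\label{rigid}
For each $\sigma\in[0,\infty]$ there is $a_\sigma>0$ with the following property. If $Q\ge0$ and $a\le a_\sigma$ on $(-\infty,0]$, and $\vp$ has order $\sigma$, then $\vp\equiv0$.
\end{proposition}

If $P$ vanished, \eqref{rel} would be the system behind the monotonicity of Almgren's frequency \cite{GL}. The term $P$ looks cubic, but near the axis it is as large as $H$. We show that it is positive on average, because small solutions of \eqref{phi} oscillate in $\log\rho$. This is incompatible with $Q\ge0$.

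The positivity comes from the quantity
\[
\Phi=\tfrac12X^2+\mu X\vp+4\mu F(\vp),
\]
whose quadratic part is positive definite because $\mu<4$.

\begin{lemma}\label{point}
There are $\vp_0,c>0$ and $R_0>1$ such that, at every point $x$ off the axis:
\begin{itemize}
\item[(i)] if $\vp\le\vp_0$, then $\frac32\Phi+4\mu^2(2F-\vp g)\ge c(X^2+F)$;
\item[(ii)] if $\vp>\vp_0$ and $B_{R_0\rho}(x)\subset B_2$, then $\int_{B_{R_0\rho}(x)}\vp_y^2\ge c\rho^{N-2}$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $2F-\vp g$ and its derivative vanish at $0$, and its second derivative is $-\vp e^\vp$.

Let $\vp=-p<0$. Then $2F-\vp g\ge0$. Since $\Phi$ is affine in $\mu$ and nonnegative for $\mu=0$, it suffices to bound $\Phi$ from below for $\mu=3$. If $p\le\frac23$, then
\[
\Phi\ge12F-\tfrac92p^2\ge p^2\bigl(\tfrac32-2p\bigr)\ge p^2/6.
\]
If $p\ge\frac23$, the minimum over $X\le2$ is attained at $X=2$, so
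\[
\Phi\ge12e^{-p}+6p-10\ge6\log2-4>0.
\]
The middle expression grows linearly in $p$, as does $F$.

Let $0<\vp\le\log(1+1/\mu)$. Then $\Phi\ge\mu\vp^2(2-\frac\mu2+\frac23\vp)$ and $2F-\vp g\ge-\frac16\vp^3e^\vp$. Since $\mu\vp\le1$,
\[
\tfrac32\Phi+4\mu^2(2F-\vp g)\ge\mu\vp^2\bigl(\tfrac34+\vp-\tfrac23(\mu+1)\vp\bigr)\ge\tfrac1{12}\mu\vp^2 .
\]
As $X$ is bounded and $\Phi$ is positive definite near $0$, (i) follows by compactness for some $\vp_0>\log(1+1/\mu)$.

If (ii) fails for all $R_0$ and $c$, rescaling produces an entire limit solution that is independent of $y$ and has $\vp\ge\vp_0$ somewhere. It is a radial nonincreasing solution in $\R^m$. As in \eqref{Jensen}, the function $\tilde A=v+2\log\rho$ satisfies $\rho\tilde A'\le2-e^{\tilde A}/m$. Since $\tilde A$ is bounded above, this forces $e^{\tilde A}\le2m$. Equivalently $\vp\le\log(1+1/\mu)$, which is a contradiction.
\end{proof}

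For a weight $\varpi=e^{-2f}$ on $(-\infty,0]$, write $\av q=\int_{-\infty}^0\varpi q\,dt$. When the integrals converge, \eqref{rel} gives
\begin{equation}\label{parts}
\av D=\av{f'H}+O(\varpi(0)),\qquad\av{\|\vp_t\|^2}=\av{f'Q}+O(\varpi(0)).
\end{equation}

\begin{lemma}\label{key}
Let $\delta_0>0$ be sufficiently small, and let either $\delta(t)=\delta_0$ or $\delta(t)=\delta_0e^t$. Assume that $Q\ge0$ and $a\le\delta^{3N}$ on $(-\infty,0]$. Assume also that $-\frac12\le f'\le K$, where $1\le K\le\delta_0^{-1/8}$, and that $\av H<\infty$. Then $\av{Q+|P|+\|\vp_t\|^2}<\infty$ and
\[
\av P\ge\frac cK\av J-C\av{\delta^{1/4}H}-CK^2\varpi(0),
\]
where
\[
J=\int_{\Sp^m\cap\{\delta\le\vt\le2\delta\}}\frac{\vp^2+X^2}{\vt^2}+\int_{\Sp^m\cap\{\vt\le\sqrt\delta\}}\vp^2 .
\]
\end{lemma}
\begin{proof}
The gradient bound gives $|\vp|\le C(1+|\log\vt|)$. It also gives
\begin{equation}\label{small}
|\vp|\le\delta^2\quad\text{where }\vt\ge\delta^2 .
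\end{equation}
Indeed, otherwise $|\vp|\ge\delta^2/2$ on a ball of radius $c\delta^4r$, and then $a^2\ge c\delta^{4N+4}$.

\smallskip\noindent\textbf{Step 1.} \textit{A Pohozaev identity in the variable $x'$.}

Assume for now that $f'=-\frac12$ near $-\infty$, so that all integrals converge absolutely. Put
\[
\eta(r)=\varpi(0)+\int_{\log r}^0\varpi(\tau)e^{-(N-2)\tau}d\tau,\qquad\chi=\frac1{1+(\vt/\delta)^{3/2}},\qquad\Psi=\eta\chi .
\]
Then $c\varpi/K\le r^{N-2}\eta\le C\varpi$ and $r|\eta'|\le CK\eta$. By Fubini's theorem,
\[
\av P=\int_{B_1}\eta\frac{4\mu}{\rho^2}(2F-\vp g)+O(\varpi(0)).
\]
Multiply the equation in \eqref{phi} by $\Psi(X+\mu\vp)$ and integrate over $B_1$. The axis contributes nothing because $m\ge3$. Up to $O(\varpi(0))$, we obtain
\[
\int\Psi\frac{4\mu^2}{\rho^2}(2F-\vp g)=\int\Psi\vp_y^2-\int\rho\Psi_\rho\Bigl(\frac\Phi{\rho^2}-\frac{\vp_y^2}2\Bigr)-\int\Psi_y\vp_y(X+\mu\vp).
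\]
Here $-\rho\Psi_\rho=\Psi\bigl(\frac32(1-\chi)+O(K\vt^2)\bigr)$ and $|\Psi_y|\le CK\Psi/r$. Therefore
\begin{equation}\label{poh}
\begin{split}
\mu\av P\ge{}&\int\frac{\eta(1-\chi)}{\rho^2}\Bigl[\frac32\chi\Phi+4\mu^2(2F-\vp g)\Bigr]+\frac18\int\Psi\vp_y^2\\
&-CK^2\int\frac\Psi{r^2}\bigl(\vp^2+\rho^2|\nabla\vp|^2\bigr)-C\varpi(0).
\end{split}
\end{equation}

\smallskip\noindent\textbf{Step 2.} \textit{The main term.}

The bracket in \eqref{poh} is at least $c\chi(X^2+F)-C\mathbf 1_{\{\vp>\vp_0\}}$. Where $\vt\ge\delta^2$, this follows from \eqref{small} and $\chi\ge\delta^{3/2}/2$. Where $\vt\le\delta^2$, it follows from Lemma \ref{point}(i) and $\chi\ge1-\delta^{3/2}$.

The set $\{\vp>\vp_0\}$ lies in $\{\vt<\delta^2\}$. Its points with $B_{R_0\rho}(x)\not\subset B_1$ contribute $O(\varpi(0))$. At its other points, $\Psi$ is comparable to $\eta(x)$ on $B_{R_0\rho}(x)$, and Lemma \ref{point}(ii) gives
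\[
\frac{\eta(1-\chi)}{\rho^2}\le C\Bigl(\frac\vt\delta\Bigr)^{3/2}\rho^{-N}\int_{B_{R_0\rho}(x)}\Psi\vp_y^2 .
\]
Integrate in $x$, apply Fubini's theorem, and sum over dyadic values of $\vt\le\delta^2$. The result is at most $C\delta_0^{3/2}\int\Psi\vp_y^2$, which is absorbed by the second term of \eqref{poh}.

\smallskip\noindent\textbf{Step 3.} \textit{The error term.}

Where $\vt\le\sqrt\delta$, we have
\[
(1-\chi)\vt^{-2}\ge\tfrac12\delta^{-3/4}\vt^{-1/2},\qquad\vp^2\le C\vt^{-1/2}F,\qquad\chi\ge\tfrac12\delta^{3/4}.
\]
So the main term is at least $c\delta^{-3/4}\Psi r^{-2}(X^2+\vp^2)$ there. Since $K^2\le\delta^{-1/4}$, the two positive terms absorb the error on this set. What remains is at least $(c/K)\av J$.

Where $\vt\ge\sqrt\delta$, we have $\chi\le\delta^{3/4}$. Testing \eqref{phi} with $\delta^{3/4}\eta\vt^2\vp$ bounds the error on this set by $CK^4\av{\delta^{3/4}H}+CK^2\varpi(0)$. As $K^4\le\delta^{-1/2}$, the inequality follows.

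\smallskip\noindent\textbf{Step 4.} \textit{General weights.}

Replace $f'$ by $-\frac12$ on $(-\infty,-T)$. These weights increase to $\varpi$ as $T\to\infty$. Since $Q=D-P\ge0$, the inequality and \eqref{parts} bound $\av Q$ and $\av{\|\vp_t\|^2}$ uniformly in $T$. Hence $\varpi D$ and $\varpi P$ are integrable, and we can pass to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
\textbf{Case 1.} \textit{The case $\sigma<\infty$.}

Suppose there are $\vp_k\not\equiv0$ of order $\sigma$, with $Q\ge0$ and $\sup a\to0$. For $\vp_k$ we use
\[
f(t)=\sigma t+k^{-1}\sqrt{1+(t-\tau_k)^2}.
\]
By the definition of the order, $\av H<\infty$. Also, there are arbitrarily negative $\tau_k$ with $a(\tau_k)\ge e^{(\sigma+1/(2k))\tau_k}$. For these, $\av H\ge ce^{\tau_k/k}$ while $\varpi(0)\le e^{2\tau_k/k}$. So we can arrange $\varpi(0)=o(\av H)$.

For any fixed small $\delta$, Lemma \ref{key} applies with $K=\sigma+1$ once $k$ is large. Hence $\av P\ge-o(\av H)$. By \eqref{parts}, $\av D=(\sigma+o(1))\av H$. It follows that $\av Q\le C\av H$ and $\av{\|\vp_t\|^2}=\sigma\av Q+o(\av H)$. Consequently
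\[
\av{\|\vp_t-\sigma\vp\|^2}=-\sigma\av P+o(\av H).
\]
The left side is therefore $o(\av H)$. If $\sigma>0$, we also get $\av P\le o(\av H)$. If $\sigma=0$, the same bound follows from $P\le D$. Lemma \ref{key} now gives $\av J\le C\delta^{1/4}\av H$ for large $k$, with $C$ independent of $\delta$.

The weight varies by a bounded factor on unit intervals. By averaging, there are $t_k\le0$ with $a(t_k)>0$ and
\[
\int_{t_k-1}^{t_k}J\le C\delta^{1/4}a(t_k)^2,\qquad\int_{t_k-1}^{t_k}\|\vp_t-\sigma\vp\|^2=o(a(t_k)^2).
\]
Along a subsequence, $\vp_k(t_k+t,\cdot)/a(t_k)$ converges in $C^1_{\rm loc}$, for $-1<t<0$ and off the axis, to a solution $e^{\sigma t}\psi$ of the linearized equation. The second bound prevents loss of $L^2$ mass at $t=-1$ and $t=0$. The first bound shows that at most half of the mass lies in $\{\vt\le\sqrt\delta\}$. Thus $\|\psi\|\ge c$.

In the variable $s$ of Lemma \ref{cones},
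\[
\psi_{ss}+2\mu\cos\theta\,\psi_s+4\mu\psi+\sigma(\sigma+N-2)\sin^2\theta\,\psi=0 .
\]
As $s\to-\infty$, the coefficients converge exponentially, and the limiting characteristic roots are $-\mu\pm i\sqrt{4\mu-\mu^2}$. Hence every solution satisfies $\psi^2+\psi_s^2\ge c\vt^{-2\mu}\|\psi\|^2$ near $e_N$. Since $2\mu=m-2$, the first integral in $J$ is at least a constant $c>0$ independent of $\delta$ in the limit. This gives $c\le C\delta^{1/4}$, which is false for small $\delta$.

\smallskip\noindent\textbf{Case 2.} \textit{The case $\sigma=\infty$.}

Suppose first that $a(t)\le(\delta_0e^t)^{3N}$ for all $t\le0$, with $\delta_0$ small. Let $\tau=\delta_0^{-1/8}-1$ and $f=\tau t-16e^{t/4}$. Integration by parts in \eqref{rel} gives the Carleman identity
\[
\av{\|\vp_t-f'\vp\|^2}+\av{f'P}=\tfrac12\av{f''H}+O(\tau).
\]
Applying Lemma \ref{key} to the weight $\varpi f'/\tau$, we find
\[
\tfrac12\av{e^{t/4}H}\le C\tau\delta_0^{1/4}\av{e^{t/4}H}+C\tau^3 .
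\]
The first term on the right is absorbed. Therefore $a(t)\le C\tau^2e^{(\tau-1)t}$ for $t\le0$.

Let $d_j$ be the least number such that $a(t-j)\le(d_je^t)^{3N}$ for all $t\le0$. Then $d_j\to0$. After rescaling, the last estimate gives $d_{j+1}\le\exp(-cd_j^{-1/8})$ for large $j$. So, for every $\Lambda>1$, we have $a(-j)\le\exp(-\Lambda^j)$ for large $j$.

In $\{\vt>\frac14\}$, the function $\vp$ is bounded and satisfies $|\Delta\vp|\le C|\vp|/r^2$. Apply Lemma \ref{three} along a chain of balls in this region. The $L^2$ norm of $\vp$ on a fixed ball is then at most $Ca(-j)^{\alpha^j}$, for a fixed $\alpha\in(0,1)$. Taking $\Lambda>1/\alpha$ and $j\to\infty$, we see that $\vp$ vanishes on that ball. By analyticity, $\vp\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\lambda_k\to0$, then $A(x,r_0)\to-\infty$ uniformly on $I$, and Proposition \ref{est}(ii) bounds $u_k$. So we may assume that $\lambda_k\to\lambda_*>0$ and that $v_k$ converges to a limit solution $v$. Its singular set $S\subset I$ is compact. It is nonempty because $\|u_k\|_\infty\to\infty$.

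Let $\mathcal T$ be the set of tangent cones at a point of $S$, which we move to $0$. Suppose $Z\in\mathcal T$. Then $W(0,0+)=W_Z$. Hence $Q\ge0$ for $v$, and $Q\equiv0$ for every cone in $\mathcal T$.

If $\mathcal T\ne\{Z\}$, connectedness gives cones different from $Z$ and arbitrarily close to it. This contradicts Proposition \ref{rigid} with $\sigma=0$. If $\mathcal T=\{Z\}$, the same proposition applied to a rescaling of $v$ gives $v=Z$ near $0$. By analyticity $v=Z$ in $\Omega$, which contradicts the bound near the poles.

By Lemma \ref{cones}, every cone in $\mathcal T$ is therefore smooth off the origin. So every sequence of blow-ups has a subsequence that converges smoothly near $\Sp^m$, and $v+2\log r$ is bounded near $0$. Thus $S$ is discrete, hence finite. Lemma \ref{simon} gives the convergence.
\end{proof}

\section{Morse index of cones and generic singular solutions}\label{s4}
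We call $v$ a \emph{conical solution} if it is invariant, satisfies $v_\rho\le0$, is constant on $\partial\Omega$, solves $-\Delta v=e^v$ off a finite nonempty set $S$, and $v(x_i+r\,\cdot)+2\log r$ converges smoothly to some $w_i$ at each $x_i\in S$. Each $w_i$ solves
\begin{equation}\label{link}
\Delta w+e^w=2(N-2)\quad\text{on }\Sp^m .
\end{equation}
We call $v$ \emph{simple} if $S$ is one point and $w_1$ is constant.

Let $k(w)$ be the number of negative eigenvalues of $-\Delta-e^w$ on invariant functions. We estimate it by the conformal method of Hersch \cite{He}, in the form used by El Soufi and Ilias \cite{EI}.

\begin{lemma}\label{index}
Let $w$ be one of the $w_i$. Then $k(w)=2$ if $w$ is constant, and $k(w)\ge3$ otherwise.
\end{lemma}
\begin{proof}
For constant $w$ the eigenvalues are $l(l+N-2)-2(N-2)$, $l\ge0$. In general, put
\[
q(\xi)=\int_{\Sp^m}|\nabla\xi|^2-e^w\xi^2+(N-3)\xi^2 .
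\]
The functions $\xi_i=r\partial_i(w-2\log r)$ lie in the kernel of $q$. For $i\le m$, the function $\xi_i$ is odd in $x_i$ and has one sign on $\{x_i>0\}$. Hence $q\ge0$ on functions that are odd in $x_i$. The function $\xi_N$ is invariant and nonzero. So it suffices to show that $w$ is constant whenever the second invariant eigenvalue of $q$ is nonnegative.

By the intermediate value theorem, there is a conformal dilation $\Theta$ of $\Sp^m$ along the axis such that $\Theta_N$ is orthogonal to the first eigenfunction. Then $q(\Theta_i)\ge0$ for all $i$. On the other hand, \eqref{link} gives $\fint e^w=2(N-2)$, so H\"older's inequality yields
\[
\sum_iq(\Theta_i)=m\int_{\Sp^m}(\det d\Theta)^{2/m}-m|\Sp^m|\le0 .
\]
Thus equality holds. Since $m\ge3$, $\Theta$ is the identity. Then the coordinate $y$ lies in the kernel of $q$, which means that $e^w=2(N-2)$.
\end{proof}

We now turn this into a count of parameters. The scheme is the one used by Carlotto, Li and Wang \cite{CLW} for minimal submanifolds. Domain variations are treated as in \cite{Hen}.

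Fix a conical solution $v$ and $p>N$. Let $L=\Delta+e^v$ and $d=\operatorname{dist}(\cdot,S)$. We use the following spaces of invariant functions:
\begin{align*}
\mathcal X_\gamma&=\{z:\ d^{\,j-\gamma-N/p}\nabla^jz\in L^p\text{ for }j\le2,\ z|_{\partial\Omega}=0\},\\
\mathcal Y_\gamma&=\{z:\ d^{\,2-\gamma-N/p}z\in L^p\}.
\end{align*}
Functions in $\mathcal X_\gamma$ satisfy $|z|+d|\nabla z|\le Cd^\gamma$.

Let $\mathcal P$ be the space of equivariant $C^3$ vector fields on $\overline\Omega$. Take invariant cutoffs with disjoint supports such that $\psi_0=1$ near $\partial\Omega$ and $\psi_i=1$ near $x_i$. For small $\zeta\in\mathcal P$ and $\xi\in\R^{|S|}$, put
\[
T=\mathrm{id}+\psi_0\zeta+\sum_i\xi_i\psi_ie_N.
\]
A nearby solution in $T(\Omega)$ pulls back to $v+\beta\psi_0+z$, where $\beta\in\R$ and
\[
\mathcal F(z,\xi,\beta,\zeta):=\Delta_T(v+\beta\psi_0+z)+e^{v+\beta\psi_0+z}=0 .
\]
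Here $\Delta_T$ is the pulled-back Laplacian, which equals $\Delta$ near $S$. The linearization at $0$ is
\[
\mathcal L(z,\xi,\beta,\zeta)=L\Bigl(z+\beta\psi_0-\sum_i\xi_i\psi_iv_y-\psi_0\zeta\cdot\nabla v\Bigr).
\]
Let $\mathcal L_0$ be its restriction to $\zeta=0$.

We fix a small $\kappa\in(0,\frac14]$ depending only on $N$. A simple solution has no indicial root (see Lemma \ref{LM}) with real part in $[-\kappa,\kappa]$. We call it \emph{nondegenerate} if $\mathcal L_0:\mathcal X_\kappa\times\R^2\to\mathcal Y_\kappa$ is an isomorphism.

\begin{proposition}\label{generic}
In a generic domain, every conical solution is simple and nondegenerate.
\end{proposition}
\begin{proof}
\textbf{Step 1.} \textit{The linearization.}

Let $\gamma<0$ be close to $0$. The indicial roots with real part between $2-N-\gamma$ and $\gamma$ come from the negative eigenvalues, two from each. By Lemma \ref{LM}, $L$ has index $-\sum k(w_i)$ on $\mathcal X_\gamma$. Hence
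\[
\operatorname{ind}\mathcal L_0=1-\sum_i\bigl(k(w_i)-1\bigr).
\]
By Lemma \ref{index}, this is zero if $v$ is simple and negative otherwise.

The operator $\mathcal L$ is onto. Indeed, an element $Y$ of its cokernel satisfies $LY=0$ and $Y|_{\partial\Omega}=0$, and $\int_{\partial\Omega}Y_nv_n\,\zeta\cdot n=0$ for all $\zeta\in\mathcal P$. Hopf's lemma gives $v_n<0$, so $Y_n=0$. Unique continuation gives $Y=0$.

\smallskip\noindent\textbf{Step 2.} \textit{Solutions that are not simple.}

The projection $\pi:\ker\mathcal L\to\mathcal P$ is Fredholm, with the same index as $\mathcal L_0$. Write $\mathcal P=\operatorname{ran}\pi\oplus\R^{j}$ and $\zeta=\zeta_1+\zeta_2$. Let $\tau$ be a bounded projection onto $\ker\pi$, which has dimension less than $j$. Then $(\mathcal L,\zeta_1,\tau)$ is a linear isomorphism.

Consider the zeros of $\mathcal F$ for which $\|z\|_\infty+|\xi|+|\beta|+\|\zeta\|$ is small. By elliptic estimates, $z$ is also small in $\mathcal X_\gamma$. Since $e^v\le Cd^{-2}$, the map $\mathcal F-\mathcal L$ has a small Lipschitz constant on this set, for the norms of $\mathcal X_\gamma$ and $\mathcal Y_\gamma$. Hence $\zeta_2=\Lambda(\zeta_1,\tau)$ on this set, for a Lipschitz map $\Lambda$, which we extend to the whole space. The set
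\[
\{\zeta_1+\Lambda(\zeta_1,\tau):|\tau|\le1\}
\]
is closed and meets each translate of $\R^j$ in a null set. It is therefore nowhere dense.

Countably many such neighborhoods cover all nonsimple conical solutions over $\mathcal H$. To see this, extend $v$ by its boundary value. For fixed $|S|$ and small rational $r_0$, closeness in the above sense follows from closeness of $h$, $b$, the points $x_i$, the function $e^{-v}$, and the functions $v(x_i+r\theta)+2\log r$ in $C([0,r_0]\times\Sp^m)$. These data lie in a separable metric space.

\smallskip\noindent\textbf{Step 3.} \textit{Simple solutions.}

Near $x_1$, the bounded function $v-V_*(\cdot-x_1)$ solves a linear equation with the same indicial roots as $L$. By Lemma \ref{LM}, it lies in $\mathcal X_\kappa$ near $x_1$. On $\mathcal X_\kappa$, the map $\mathcal F$ is smooth and $\mathcal L$ is onto. By separability, the simple solutions lie in countably many smooth Banach manifolds whose projections to $\mathcal H$ are Fredholm of index zero. The regular values are residual by the Sard--Smale theorem \cite{Sm}. Over a regular value, every simple solution is nondegenerate.
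\end{proof}

\section{The bifurcation diagram}\label{s5}
Let $v_*$ be a nondegenerate simple solution, with singular point $0$ and boundary value $b_*$. Let $\delta>0$ be small, depending only on $N$. After dilating $\Omega$, we may assume that $\psi_1=1$ and $|v_*-V_*|\le\delta r^\kappa$ in $B_2$.

Let $U$ be the regular radial solution of $-\Delta U=e^U$ with $U(0)=0$, and let $U_\e=U(\cdot/\e)-2\log\e$. By \cite{JL},
\begin{equation}\label{U}
U-V_*=r^{-\nu}\bigl(c_0\cos(\omega\log r+\theta_0)+o(1)\bigr)\quad\text{as }r\to\infty,\qquad c_0\ne0 .
\end{equation}
By \eqref{Jensen} and \eqref{U}, we may assume that $\kappa$ was chosen with
\begin{equation}\label{gap}
\kappa(\kappa+N-2)<2N-\sup r^2e^U .
\end{equation}

\subsection{Construction of the curve}
We invert $L_\e=\Delta+e^{U_\e}$ mode by mode, in the manner of \cite{DPM}. Put $\Pi_\e=r^\kappa(1+r/\e)^{-\nu}$.

\begin{lemma}\label{lin}
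The following hold with $C$ independent of $\e\in(0,1)$.
\begin{itemize}
\item[(i)] There is a right inverse $G_\e$ of $L_\e$ in $B_1\setminus\{0\}$, continuous in $\e$, such that $|h|\le r^{-2}\Pi_\e$ implies $|G_\e h|+r|\nabla G_\e h|\le C\Pi_\e$.
\item[(ii)] Suppose that $|L_\e z|\le(r+\e)^{\kappa-2}$ in $B_1$, $|z|\le1$ on $\partial B_1$, and $z(0)=|\nabla z(0)|=0$. Then $|z|\le C(r+\e)^\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
Decompose $L_\e z=h$ into spherical harmonics. In degree $0$, solve with $z(0)=0$. Both indicial roots at infinity have real part $-\nu$, so
\[
|z(r)|\le C\int_0^r\Bigl(\frac{s+\e}{r+\e}\Bigr)^\nu s|h(s)|\,ds .
\]

In degree $1$, the function $\psi=-U_\e'\asymp r(r+\e)^{-2}$ is a positive solution, and
\[
z(r)=\psi(r)\int_{r_1}^r\frac{1}{\psi(s)^2s^{N-1}}\int_0^s\psi(\tau)h(\tau)\tau^{N-1}d\tau\,ds .
\]
In (i), the outer integrand is $O(\e^2s^{\kappa-2})$ for $s\le\e$ and $O(\e^\nu s^{\kappa-\nu})$ for $s\ge\e$. We take $r_1=\e$ if $N=4$, and $r_1=1$ if $N\ge5$. In (ii), we have $r_1=0$ and the integrand is $O((s+\e)^\kappa)$. The stated bounds follow in both degrees.

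On the sum of the higher degrees we solve the Dirichlet problem, which is coercive by \eqref{gap}. The function $n(r)=\|z(r\,\cdot)\|$ satisfies, in the weak sense,
\[
-n''-\frac{N-1}rn'+\frac{2N-r^2e^{U_\e}}{r^2}\,n\le\|h(r\,\cdot)\| .
\]
By \eqref{gap}, multiples of $\min\{r^\kappa,\e^\nu r^{\kappa-\nu}\}$ and of $r^\kappa$ are barriers for (i) and (ii), respectively. Local elliptic estimates give the pointwise bounds.
\end{proof}

\begin{proposition}\label{curve}
There is a continuous curve of classical solutions $v_\e$, $0<\e\le\e_0$, such that $v_\e\to v_*$ off the origin and $\max v_\e=-2\log\e+O(1)$. The boundary value of $v_\e$ is
\[
b_*+\e^\nu\bigl(c_1\cos(\omega\log\e+\theta_1)+o(1)\bigr),\qquad c_1\ne0.
\]
\end{proposition}
\begin{proof}
\textbf{Step 1.} \textit{Existence.}

For small $z\in\mathcal X_\kappa$, put $\tilde z=v_*-V_*+z$, so that $|\tilde z|\le2\delta r^\kappa$ in $B_1$. We have $|e^{U_\e}-e^{V_*}|\le Cr^{-2}(1+r/\e)^{-\nu}$. By Lemma \ref{lin}(i) and the contraction principle, the equation
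\[
\phi=-G_\e\bigl[(e^{U_\e}-e^{V_*})(e^{\tilde z}-1)+e^{U_\e}(e^{\tilde z+\phi}-e^{\tilde z}-\phi)\bigr]
\]
has a solution with $|\phi|\le C\delta\Pi_\e$. It depends on $z$ in a uniformly Lipschitz way for this weighted norm. The function $R_\e=U_\e-V_*+\phi$ satisfies
\[
\Delta R_\e+e^{v_*+z}(e^{R_\e}-1)=0\quad\text{in }B_1\setminus\{0\}.
\]

Let $\chi$ be a radial cutoff supported in $B_{1/2}$ and equal to $1$ in $B_{1/4}$. The function $v_*+\beta\psi_0+z+\chi R_\e$ is the pullback of a solution exactly when
\[
\mathcal F(z,\xi,\beta,0)=-\Delta(\chi R_\e)-e^{v_*+z}(e^{\chi R_\e}-1).
\]
The right side is supported in $\{\frac14\le r\le\frac12\}$. Its size and its Lipschitz constant in $z$ are $O(\e^\nu)$. By nondegeneracy, there is a solution $(z,\xi,\beta)=O(\e^\nu)$, continuous in $\e$. Near $0$ the resulting function is $U_\e+O(r^\kappa)$, so the singularity is removable.

\smallskip\noindent\textbf{Step 2.} \textit{Oscillation.}

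Let $\e\to0$ with $\omega\log\e\to\theta$ modulo $2\pi$. Along a subsequence, $\e^{-\nu}(z,\xi,\beta)$ converges weakly to some $(\dot z,\dot\xi,\dot\beta)$, and $\e^{-\nu}R_\e\to\dot R$ locally off the origin. Then
\[
Y=\chi\dot R+\dot z+\dot\beta\psi_0-\dot\xi\psi_1\partial_yv_*
\]
solves $LY=0$ and equals $\dot\beta$ on $\partial\Omega$. By \eqref{U}, as $r\to0$,
\[
Y=c_0r^{-\nu}\cos(\omega\log r+\theta_0-\theta)-\dot\xi\,\partial_yV_*+O(r^{\kappa-\nu}),
\]
and this expansion can be differentiated once.

Put $\mathbf p(Y)=(\dot\beta,\int_{\partial\Omega}Y_n)\in\R^2$. Let $\tilde Y$ be another such limit, with phase $\tilde\theta$. Green's identity gives
\[
\det(\mathbf p(Y),\mathbf p(\tilde Y))=\lim_{r\to0}\int_{\partial B_r}(Y\tilde Y_r-\tilde YY_r)=|\Sp^m|c_0^2\,\omega\sin(\tilde\theta-\theta).
\]
Here we used that $\partial_yV_*$ has zero spherical mean and that $\nu\ge1$.

Fix two limits with phases $0$ and $\pi/2$. Their vectors $\mathbf p^0,\mathbf p^1$ form a basis of $\R^2$, and the identity shows that every limit has $\mathbf p(Y)=\cos\theta\,\mathbf p^0+\sin\theta\,\mathbf p^1$. The first components of $\mathbf p^0$ and $\mathbf p^1$ cannot both vanish. This proves the expansion.
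\end{proof}

\subsection{Uniqueness of the curve}
The constant solution of \eqref{link} is nondegenerate because $N\ge4$. We fix a small $\delta_1>0$ such that $V_*$ is the only cone within uniform distance $\delta_1$ of $V_*$. We assume $\delta\le\delta_1/4$.

\begin{lemma}\label{liou}
Let $v$ be a limit solution in $\R^N$ with $|v-V_*|\le\delta_1$ outside $B_1$. Then $v$ is a translate of $V_*$ or of some $U_\e$.
\end{lemma}
\begin{proof}
Consider the quotient of two solutions of the linearized equation,
\[
h=\frac{x_1v_y-yv_{x_1}}{v_{x_1}}=\frac{\rho v_y}{v_\rho}-y .
\]
For classical solutions, $h$ is smooth by Hopf's lemma and solves $\operatorname{div}(v_{x_1}^2\nabla h)=0$. So it obeys the maximum principle, and this passes to the limit. Thus, for $R\ge2$, the oscillation $O(R)$ of $h$ over $B_R$ equals its oscillation over $\partial B_R$. Since $\delta_1$ is small, elliptic estimates give $O(R)\le CR$.

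Suppose $h$ is not constant. Choose $R_j\to\infty$ such that $O(\Lambda R_j)\le\Lambda^{1+\kappa}O(R_j)$ for all $\Lambda\ge1$. By \eqref{mono}, every blow-down of $v$ is a cone, hence equals $V_*$. For suitable constants $c_j$, a subsequence of $(h(R_j\cdot)-c_j)/O(R_j)$ therefore converges to a function $\hat h$ with oscillation $1$ on $\Sp^m$.

The function $\hat h\,\partial_{x_1}V_*$ solves $(\Delta+e^{V_*})Y=0$ and is odd in $x_1$. It is $O(r^{-1})$ at $0$ and $O(r^\kappa)$ at infinity. By separation of variables it is a multiple of $\partial_{x_1}V_*$. So $\hat h$ is constant, a contradiction.

Hence $h$ is constant, and $v$ is radial about a point of the axis. If $v$ is singular there, its blow-up and blow-down both equal $V_*$. Then $W$ is constant, and $v$ is a translate of $V_*$.
\end{proof}

\begin{proposition}\label{unique}
If classical solutions $v_k$ converge to $v_*$, then $v_k$ lies on the curve of Proposition \ref{curve} for large $k$.
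\end{proposition}
\begin{proof}
\textbf{Step 1.} \textit{Let $v_k$ attain its maximum $-2\log\e_k$ at $x_k$. Then $x_k\to0$, and $|v_k(x_k+\cdot)-U_{\e_k}|\le3\delta$ in $B_1$ for large $k$.}

Call a radius $s$ good if $|v_k-V_*(\cdot-\bar x)|\le\delta_1$ in $B_1(\bar x)\setminus B_s(\bar x)$ for some axis point $\bar x\in B_{1/2}$. Since $v_k$ is bounded and $v_k\to v_*$, there are good radii $s_k\to0$, with centers $\bar x_k\to0$, such that $s_k/2$ is not good. By Lemma \ref{liou}, the blow-up at $(\bar x_k,s_k)$ converges along a subsequence to a translate of $V_*$ or of some $U_\e$.

For large $\Lambda$ and $k$, both $W(\bar x_k,\Lambda s_k)$ and $W(\bar x_k,1/\Lambda)$ are close to the value of $W$ for $V_*$. So every blow-up at an intermediate scale is a cone, and hence is $V_*$. It follows that $|v_k-V_*(\cdot-\bar x_k)|\le2\delta$ in $B_{3/2}(\bar x_k)\setminus B_{\Lambda s_k}(\bar x_k)$ for large $\Lambda$ and $k$.

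If the limit were a translate of $V_*$, moving the center by $O(s_k)$ would make $s_k/2$ good. So the limit is a translate of some $U_\e$, the convergence is smooth, and the claim follows.

\smallskip\noindent\textbf{Step 2.} \textit{Conclusion.}

By continuity, the curve contains a solution $v_k'$ with the same maximum as $v_k$, and $v_k'\to v_*$. Pull both solutions back by maps $T$ that send $0$ to their maximum points. Let $(z_k,\xi_k,\beta_k)$ be the difference of the resulting parameters.

Then $z_k$ and $\nabla z_k$ vanish at $0$, and Step 1 gives $|L_{\e_k}z_k|\le C\delta(r+\e_k)^{-2}|z_k|$ in $B_1$. Lemma \ref{lin}(ii) yields
\[
|z_k|\le C(r+\e_k)^\kappa\sup_{\partial B_1}|z_k|\quad\text{in }B_1 .
\]
If $v_k\ne v_k'$ along a subsequence, divide by $\|z_k\|_\infty+|\xi_k|+|\beta_k|$ and pass to the limit. We obtain a nonzero element of $\ker\mathcal L_0$ with $z=O(r^\kappa)$. By Lemma \ref{LM}, $z\in\mathcal X_\kappa$. This contradicts nondegeneracy.
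\end{proof}

\subsection{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}
\begin{proof}[Proof of Theorem \ref{thm2}]
Take a domain as in Proposition \ref{generic}. Let $\mathcal S$ be the set of limits in $\R\times H^1_0(\Omega)$ of sequences of solutions with $\|u_k\|_\infty\to\infty$. It is nonempty because $\mathcal C$ is unbounded. It is compact by Theorem \ref{thm1} and a diagonal argument. Its elements are conical, hence simple and nondegenerate.

By Proposition \ref{unique}, each element of $\mathcal S$ has a neighborhood in which all classical solutions lie on its curve. In particular, it is isolated in $\mathcal S$. So $\mathcal S$ is finite, and all sufficiently large solutions lie on the corresponding curves. The component $\mathcal C$ meets one of these curves and therefore contains it. Since $\lambda=e^b$, Proposition \ref{curve} gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
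Let $v_*$ be one of the singular solutions given by Theorem \ref{thm2}. We now drop the invariance in $\mathcal X_\kappa$, $\mathcal Y_\kappa$ and $\mathcal P$, and allow all translations $\xi\in\R^N$. The constant solution of \eqref{link} has $N+1$ negative eigenvalues, so $\mathcal L_0$ still has index zero.

An element of its kernel gives a solution $Y=z+\beta\psi_0-\psi_1\xi\cdot\nabla v_*$ of $LY=0$. Let $Y^o$ be the part of $Y$ that is odd in $x_1$. It vanishes on $\partial\Omega$ and is $O(1/r)$. The function $\psi=-\partial_{x_1}v_*$ is a positive solution in $\Omega^+=\Omega\cap\{x_1>0\}$. For any even cutoff $\chi$ vanishing near $0$, Picone's inequality gives
\[
\int_{\Omega^+}\psi^2\bigl|\nabla(\chi Y^o/\psi)\bigr|^2\le\int_{\Omega^+}(Y^o)^2|\nabla\chi|^2 .
\]
Since $N\ge4$, logarithmic cutoffs make the right side tend to $0$. So $Y^o$ is a multiple of $\psi$. But $\psi>0$ on $\partial\Omega\cap\{x_1>0\}$, and thus $Y^o=0$.

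The same holds for every reflection in $O(m)$. Hence $Y$ is invariant, and the kernel is trivial by nondegeneracy. By the implicit function theorem, every domain that is $C^3$-close to $\Omega$ carries a singular solution with one asymptotically radial singular point and with $\mathcal L_0$ invertible. The proofs of Lemma \ref{lin} and Proposition \ref{curve} use no symmetry. They give an unbounded curve of solutions that crosses the singular value of $\lambda$ infinitely often. We let $\mathcal O$ be the union of these neighborhoods.
\end{proof}

\section{Appendix}
We state three known results in the form used above.

\begin{lemma}[Simon \cite{Si}; see also \cite{BVV}]\label{simon}
Let $N\ge3$, and let $w$ be a bounded solution of
\[
w_{tt}+(N-2)w_t+\Delta w+e^w=2(N-2)\quad\text{on }(-\infty,0)\times\Sp^{N-1}.
\]
Then $w(t,\cdot)$ converges smoothly to a solution of \eqref{link} as $t\to-\infty$.
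\end{lemma}

\begin{lemma}[Three-ball inequality, see \cite{ARRV}]\label{three}
Let $|\Delta z|\le C_0|z|$ in $B_4$. Then
\[
\|z\|_{L^2(B_2)}\le C\|z\|_{L^2(B_1)}^\alpha\|z\|_{L^2(B_4)}^{1-\alpha},
\]
where $C$ and $\alpha\in(0,1)$ depend only on $N$ and $C_0$.
\end{lemma}

\begin{lemma}[see \cite{LM}]\label{LM}
Let $L=\Delta+q$, where $q$ is continuous on $\overline\Omega\setminus S$ and $r^2q(x_i+r\,\cdot)\to q_i$ smoothly at each $x_i\in S$. Call $\gamma\in\mathbb C$ an indicial root if $\gamma(\gamma+N-2)$ is an eigenvalue of some $-\Delta-q_i$ on $\Sp^{N-1}$.

If $\gamma\in\R$ is not the real part of a root, then $L:\mathcal X_\gamma\to\mathcal Y_\gamma$ is Fredholm, and its cokernel is its kernel in $\mathcal X_{2-N-\gamma}$. As $\gamma$ increases, the index drops by the number of roots crossed, counted with multiplicity. If no root has real part in $[\gamma,\gamma']$, then $z\in\mathcal X_\gamma$ and $Lz\in\mathcal Y_{\gamma'}$ imply $z\in\mathcal X_{\gamma'}$. On invariant functions, only invariant eigenfunctions are counted.
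\end{lemma}

\end{document}
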